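\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short proof of bounded speed of propagation\\ for diffusion with Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavioli and Krej\v c\'{\i} proved that $p$-Laplacian diffusion with a degenerate Preisach pressure-saturation law is solvable, and that for $p>3$ the wet region spreads at most like $t^{1/p}$. We give a short self-contained proof of both theorems. Existence follows from one self-improving estimate and Rellich's theorem, and the propagation bound from one explicit barrier. The initial memory compatibility conditions of the original statements are not needed.
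\end{abstract}

\section*{Introduction}

In an unsaturated porous medium, the moisture content $\theta$ depends on the history of the pressure $u$. We consider the model
\[
\theta_t=\dive\big(\kappa(x,\theta)|\nabla u|^{p-2}\nabla u\big),\qquad \theta=G[u],
\]
where $G$ is a Preisach operator. After each reversal of the pressure, the pressure-saturation curve restarts with zero slope. The equation therefore gives no direct control of $u_t$, in contrast to the nondegenerate problems of \cite{vis}.

Gavioli and Krej\v c\'{\i} obtained such control from the convexity of the hysteresis branches. They treated $p=2$ in \cite{colli}, and allowed $\kappa$ to depend on $\theta$ in \cite{perme}. In \cite{GK} they proved existence for $p>2$, uniqueness if $\kappa=\kappa(x)$, and the bound $R_0+C_pt^{1/p}$ for the radius of the support if $p>3$ and the medium is homogeneous. For such bounds without hysteresis see \cite{diaz,vazquez}. The traveling wave method of \cite{GK} has since been applied to the Richards equation with gravity, but without hysteresis, in \cite{front}.

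We reprove both theorems of \cite{GK}. From \cite{colli,perme,GK} we keep the implicit time discretization and the idea of testing the differenced equation by a bounded function of the convexified increment. In particular, Lemma~\ref{lconv} is a one-sided variant of \cite[Proposition~3.6]{colli}. The comparison principle rests on an inequality of Hilpert \cite{hilp}. Both are proved here in full. The simplifications are the following.
\begin{itemize}
\item The energy inequality for $G$ is not used. We bound $\int|u_t|\log(1+|u_t|)$ by $\int|\nabla u|^p$, and the latter trivially by $\int|u_t|$. Superlinearity closes the estimate.
\item No step backward in time is constructed, because the test function is bounded and the initial term is harmless. The memory compatibility conditions disappear with that step.
\item Rellich's theorem and the identity $(z^2)_t=2zz_t$ replace the anisotropic Orlicz embedding theory of \cite{perme}. We also need no separate discrete hysteresis operator, Orlicz duality, or Minty argument.
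\item The implicitly defined traveling waves and the differential equation for their envelope are replaced by one function $(1+t/s)W(x)$ with fixed support. Barriers with separated variables are a classical tool for waiting times in the porous medium equation, see \cite{knerr,vazquez}.
\end{itemize}
Apart from standard functional analysis, we quote only the elementary properties of the play operator and the Leray--Lions theorem.

Section~\ref{stat} contains the hypotheses and the two theorems. The discrete problem is solved and estimated in Section~\ref{disc}. Existence and uniqueness are proved in Section~\ref{proo}, and the propagation bound in Section~\ref{prop}.

\section{Statement of the problem}\label{stat}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $Q=\Omega\times(0,T)$, $p\ge2$, and $J(a)=|a|^{p-2}a$. A parameter $\omega\in[0,1]$ selects the boundary condition
\[
\omega\,\kappa(x,\theta)J(\nabla u)\cdot\mathbf n+(1-\omega)u=0 .
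\]
For $\omega>0$ put $V=W^{1,p}(\Omega)$ and $\gamma=(1-\omega)/\omega$. For $\omega=0$ put $V=W^{1,p}_0(\Omega)$ and $\gamma=0$. We write $X=V\cap L^\infty(\Omega)$ and
\[
A(\theta,u;\phi)=\io\kappa(x,\theta)J(\nabla u)\cdot\nabla\phi\dd x+\gamma\int_{\partial\Omega}u\phi\dd S .
\]
A \emph{solution} is a function $u\in L^\infty(Q)\cap L^p(0,T;V)$ with $u_t\in L^1(Q)$ and $u(\cdot,0)=u_0$ such that, for a.e.\ $t$,
\begin{equation}\label{weak}
\io\theta_t\phi\dd x+A(\theta,u;\phi)=0\quad\forall\phi\in X,\qquad \theta=G[u].
\end{equation}

\begin{definition}\label{dpr}
An \emph{initial memory} is a measurable function $\lambda(x,r)$ on $\Omega\times[0,\infty)$ which is $1$-Lipschitz in $r$ and vanishes for $r\ge\Lambda$, for some $\Lambda>0$. Given an input $u(x,\cdot)\in W^{1,1}(0,T)$ with $u(x,0)=\lambda(x,0)$, the \emph{play} $\xi^r(x,\cdot)\in W^{1,1}(0,T)$ is defined by
\begin{equation}\label{play}
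|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r-z)\ge0\ \ \forall z\in[-r,r],\qquad \xi^r(x,0)=\lambda(x,r).
\end{equation}
The \emph{Preisach operator} is
\[
G[u]=G_\lambda[u]=\bar G(x)+\int_0^\infty\psi(x,r,\xi^r)\dd r,\qquad
\psi(x,r,\xi)=\int_0^\xi\rho(x,r,z)\dd z .
\]
Here $\bar G$ and $\rho$ are bounded and measurable, $0\le\rho\le\rho_1$, and for each $U>0$ we have $\rho\ge\rho_0(U)>0$ a.e.\ in $\Omega\times(0,U)\times(-U,U)$.
\end{definition}

Note that $|\lambda(x,r)|\le(\Lambda-r)^+$. We use the following classical facts, see \cite[Chapter~II]{book} or \cite[Chapter~III]{vis}. Problem \eqref{play} has a unique solution, it satisfies $|\xi^r_t|\le|u_t|$, and $u\mapsto\xi^r$ is nonexpansive in the norm of $C[0,T]$. If $u(x,\cdot)$ is monotone on $[t',t]$, then
\begin{equation}\label{clip}
\xi^r(t)=\max\big\{u(t)-r,\ \min\{u(t)+r,\ \xi^r(t')\}\big\}.
\end{equation}
For inputs bounded by $U\ge\Lambda$ the plays with $r\ge U$ vanish, so that
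\begin{equation}\label{lip}
|G[u]_t|\le\rho_1U|u_t|,\qquad \max_t|G[u]-G[v]|\le\rho_1U\max_t|u-v| .
\end{equation}
By \eqref{clip}, on an interval of monotonicity $G[u](x,t)$ is a continuous nondecreasing function of $u(x,t)$. This function is called an \emph{ascending} or \emph{descending branch}, according to the direction of $u$.

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[\rm(a)] The function $\kappa(x,\theta)$ is measurable in $x$, Lipschitz in $\theta$ uniformly in $x$, and $0<\kappa_*\le\kappa\le\kappa^*$.
\item[\rm(b)] There are $\beta>0$ and $g_\pm\in C^2[-\Lambda,\Lambda]$ with $g_\pm'>0$ such that the following holds for a.e.\ $x$ and all piecewise linear inputs with values in $[-\Lambda,\Lambda]$. If an ascending branch is written as $B(w)$ with $w=g_+(u)$, then $B(w)-\beta w^2$ is convex. If a descending branch is written as $B(w)$ with $w=g_-(u)$, then $B(w)+\beta w^2$ is concave.
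\item[\rm(c)] We have $u_0=\lambda(\cdot,0)\in V$, and there is $q_0\in L^1(\Omega)$ such that, with $\theta_0=\bar G+\int_0^\infty\psi(x,r,\lambda)\dd r$,
\[
\io q_0\phi\dd x+A(\theta_0,u_0;\phi)=0\quad\forall\phi\in X .
\]
\end{itemize}
\end{hypothesis}

The assumptions of \cite{GK} imply these. There $G$ is \emph{convexifiable}, that is, $G=P\circ g$ where $P$ has uniformly convex ascending and uniformly concave descending branches. This gives (b) with $g_+=g_-=g$. Moreover, in \cite{GK} the function $u_0\in W^{2,\infty}(\Omega)$ satisfies the boundary condition, and $q_0=\dive(\kappa(x,\theta_0)J(\nabla u_0))$ is bounded. Green's formula then gives (c). The further conditions of \cite{GK}, which tie the slope of $\lambda$ to the sign and size of $q_0$, are not used.

\begin{theorem}\label{t1}
Under Hypothesis~\ref{hyp}, Problem \eqref{weak} has a solution such that $u_t$ and $\theta_t$ belong to the Orlicz space $L^\Phi(Q)$, where $\Phi(s)=s\log(1+s)$. If $\kappa$ does not depend on $\theta$, there is only one solution.
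\end{theorem}

Let $B_R$ be the open ball of radius $R$ about the origin. For $p>3$ and constant $\kappa$ put
\begin{equation}\label{const}
\sigma=\frac p{p-3},\qquad
C_p=\left(\frac{\kappa\,(2\sigma)^{p-1}(2\sigma+1)\Lambda^{p-3}}{\rho_0(2\Lambda)}\right)^{1/p}.
\end{equation}

\begin{theorem}\label{t2}
Let Hypothesis~\ref{hyp} hold with $p>3$, with $\kappa$ constant, and with $\bar G$ and $\rho$ independent of $x$. Assume that $0<R_0<R_1$, $\overline{B_{R_1}}\subset\Omega$, and $\lambda(x,\cdot)=0$ for $|x|\ge R_0$. Put $R(t)=R_0+C_pt^{1/p}$.
\begin{itemize}
\item[\rm(i)] Let $t_1\in(0,T]$ satisfy $R(t_1)<R_1$. On $(0,t_1)$ the solution vanishes in $\Omega\setminus B_{R_1}$ and is the same for all $\omega\in[0,1]$.
\item[\rm(ii)] This solution extends to a solution on $\R^N\times(0,\infty)$ which vanishes for $|x|\ge R(t)$.
\end{itemize}
\end{theorem}

With any larger constant in place of $C_p$, the closed support lies in the open ball $B_{R(t)}$ for $t>0$. The statement in \cite{GK} asks only for a constant depending on the data, and we have not optimized \eqref{const}.

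\section{Time discretization}\label{disc}

Let $\tau=T/n$ and $t_i=i\tau$. We look for an input $\hat u$ which is affine in $t$ on each $[t_{i-1},t_i]$ and has nodal values $u_0,u_1,\dots,u_n\in X$. Put $\theta_i=G[\hat u](\cdot,t_i)$ and, for $i\ge1$, $q_i=(\theta_i-\theta_{i-1})/\tau$. We require
\begin{equation}\label{scheme}
\io q_i\phi\dd x+A(\theta_i,u_i;\phi)=0\quad\forall\phi\in X,\qquad i=0,1,\dots,n .
\end{equation}
For $i=0$ this is Hypothesis~\ref{hyp}\,(c).

\subsection{Solvability and uniform upper bound}

We use the Leray--Lions theorem in the following form, see \cite[Chapter~2]{lions} or \cite[Chapter~2]{roub}. Let $k$ and $b$ be Carath\'eodory functions with $\kappa_*\le k\le\kappa^*$, $|b(x,s)|\le C(1+|s|^{p-1})$, and $b(x,s)s\ge c|s|^p-C$ for some $c,C>0$. Then some $u\in V$ satisfies
\[
\io\big(b(x,u)\phi+k(x,u)J(\nabla u)\cdot\nabla\phi\big)\dd x+\gamma\int_{\partial\Omega}u\phi\dd S=0\quad\forall\phi\in V .
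\]

Suppose that $u_0,\dots,u_{i-1}$ are known and bounded by $\Lambda$. By \eqref{clip}, the choice $u_i(x)=s\in[-\Lambda,\Lambda]$ gives $\theta_i(x)=\Theta(x,s)$. Here $\Theta$ is a bounded Carath\'eodory function, nondecreasing in $s$, and $\Theta(x,u_{i-1})=\theta_{i-1}$. Extend it to $s\in\R$ by $\Theta(x,s)=\Theta(x,\bar s)+J(s-\bar s)$, where $\bar s$ is the point of $[-\Lambda,\Lambda]$ nearest to $s$. The theorem, with $b=(\Theta-\theta_{i-1})/\tau$ and $k=\kappa(x,\Theta)$, yields a function $u_i\in V$.

Test its equation by $(u_i-\Lambda)^+$. All terms are nonnegative, and $b(x,u_i)>0$ where $u_i>\Lambda$. Hence $u_i\le\Lambda$, and likewise $u_i\ge-\Lambda$. So \eqref{scheme} has a solution, and by \eqref{lip}
\begin{equation}\label{sup}
|u_i|\le\Lambda,\qquad |\theta_i-\theta_{i-1}|\le\rho_1\Lambda\,|u_i-u_{i-1}| .
\end{equation}
From now on, $C$ denotes constants independent of $n$. Testing \eqref{scheme} by $u_i$ gives $\kappa_*\io|\nabla u_i|^p\le\Lambda\io|q_i|$. Therefore
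\begin{equation}\label{grad}
\tau\sum_{i=0}^n\io|\nabla u_i|^p\dd x\le C\Big(1+\int_Q|\hat u_t|\Big).
\end{equation}

\subsection{Convexity estimate}

Put $w_i=g_+(u_i)$ and $y_i=(w_i-w_{i-1})/\tau$. Define
\[
f(y)=1-\frac1{\max\{y,1\}},\qquad \log^+y=\log\max\{y,1\}.
\]
Then $0\le f\le1$ and $0\le y^2f'(y)\le1$. The function $F(y)=yf(y)-\log^+y$ is nonnegative and convex, with $F'=f$.

\begin{lemma}\label{lconv}
For a.e.\ $x\in\Omega$,
\[
\sum_{i=1}^n(q_i-q_{i-1})f(y_i)\ \ge\ \beta\tau\sum_{i=1}^ny_i\log^+y_i-|q_0| .
\]
\end{lemma}

\begin{proof}
Since $0\le f\le1$, it is enough to treat $q_0=0$. Put $y_0=0$. Let $m_i=q_i/y_i$ if $y_i>0$, and $m_i=0$ otherwise. Branches are nondecreasing, so $m_i\ge0$ and $q_i\le m_iy_i$, with equality if $y_i>0$. We claim that
\begin{equation}\label{slope}
m_i-m_{i-1}\ge\beta\tau y_i\quad\text{if }y_i>0 .
\end{equation}
Indeed, take points $w<w'<w''$ on one ascending branch. By Hypothesis~\ref{hyp}\,(b), the slope of the chord over $[w',w'']$ exceeds that over $[w,w']$ by at least $\beta(w''-w)$. If $y_{i-1}>0$, apply this to $w_{i-2}<w_{i-1}<w_i$. Otherwise $m_{i-1}=0$. In that case apply it to $w_{i-1}<w'<w_i$, drop the nonnegative slope over $[w_{i-1},w']$, and let $w'\downarrow w_{i-1}$. This proves \eqref{slope}.

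The graph of $F$ lies above its tangent at $y_i$, that is, $y_{i-1}f(y_i)\le F(y_{i-1})+\log^+y_i$. Hence
\begin{align*}
(q_i-q_{i-1})f(y_i)&\ge m_iy_if(y_i)-m_{i-1}y_{i-1}f(y_i)\\
&\ge m_iF(y_i)-m_{i-1}F(y_{i-1})+(m_i-m_{i-1})\log^+y_i .
\end{align*}
Sum over $i$ and use \eqref{slope}, $m_0=0$, and $m_nF(y_n)\ge0$.
\end{proof}

The elliptic term is handled by one inequality. For $k,k'\ge c>0$ and $a,b\in\R^N$,
\begin{equation}\label{flux}
\big(kJ(a)-k'J(b)\big)\cdot(a-b)\ge-\frac{(k-k')^2}{4c}\big(|a|^p+|b|^p\big).
\end{equation}
To see this, assume by symmetry that $\delta=|a|-|b|\ge0$. Since $a\cdot b\le|a||b|$, the left-hand side is at least
\[
\big(k|a|^{p-1}-k'|b|^{p-1}\big)\delta\ge|a|^{p-2}\big(k'\delta^2+(k-k')|a|\delta\big),
\]
and it remains to minimize in $\delta$.

\begin{proposition}\label{pest}
We have
\begin{equation}\label{est}
\int_Q\Phi(|\hat u_t|)+\tau\sum_{i=0}^n\io|\nabla u_i|^p\dd x\le C .
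\end{equation}
\end{proposition}

\begin{proof}
Write $\kappa(x,\theta_i)J(\nabla u_i)=k_iJ(\nabla w_i)$ with $k_i=\kappa(x,\theta_i)\,g_+'(u_i)^{1-p}$. The $k_i$ have a uniform positive lower bound, and $|k_i-k_{i-1}|\le C\tau|y_i|$ by \eqref{sup}. Subtract the equations \eqref{scheme} for $i$ and $i-1$, and test by $f(y_i)\in X$. The boundary term is nonnegative. Since $\nabla f(y_i)=\tau^{-1}f'(y_i)(\nabla w_i-\nabla w_{i-1})$, inequality \eqref{flux} gives
\[
\io(q_i-q_{i-1})f(y_i)\dd x\le C\tau\io y_i^2f'(y_i)\big(|\nabla u_i|^p+|\nabla u_{i-1}|^p\big)\dd x .
\]
We sum over $i$ and use $y^2f'(y)\le1$, Lemma~\ref{lconv}, and \eqref{grad} to get
\[
\tau\sum_{i=1}^n\io y_i\log^+y_i\dd x\le C\Big(1+\int_Q|\hat u_t|\Big).
\]
On $(t_{i-1},t_i)$ we have $(\hat u_t)^+\le Cy_i^+$, hence $\Phi((\hat u_t)^+)\le C(1+y_i\log^+y_i)$. The same argument applies to $-u_i$ and $-\theta_i$, with $-g_-(-\,\cdot)$ in place of $g_+$, and controls the negative part of $\hat u_t$. Altogether,
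\[
\int_Q\Phi(|\hat u_t|)\le C\Big(1+\int_Q|\hat u_t|\Big).
\]
Both sides are finite and $\Phi(s)/s\to\infty$, so both are bounded independently of $n$. Now \eqref{grad} bounds the gradients.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{proo}

\subsection{Existence}

Write $\hat u^n$ for $\hat u$, and let $\hat\theta^n$ be the piecewise linear interpolant of the $\theta_i$. Let $\bar u^n=u_i$ and $\bar\theta^n=\theta_i$ on $(t_{i-1},t_i]$. Then \eqref{scheme} reads
\begin{equation}\label{appr}
\io\hat\theta^n_t\phi\dd x+A(\bar\theta^n,\bar u^n;\phi)=0\quad\forall\phi\in X .
\end{equation}
By \eqref{sup} and \eqref{est}, the derivatives $\hat u^n_t$ and $\hat\theta^n_t$ are uniformly integrable, and
\begin{equation}\label{close}
|\bar u^n-\hat u^n|+|\bar\theta^n-G[\hat u^n]|+|\hat\theta^n-G[\hat u^n]|\le C\tau|\hat u^n_t|\to0\quad\text{in }L^1(Q).
\end{equation}
Moreover, $\hat u^n$ is bounded in $W^{1,1}(Q)$. By the theorems of Rellich and Dunford--Pettis, along a subsequence,
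\[
\hat u^n,\bar u^n\to u\ \text{ in }L^1(Q),\qquad
\hat u^n_t\rightharpoonup u_t\ \text{ in }L^1(Q),\qquad
\bar u^n\rightharpoonup u\ \text{ in }L^p(0,T;V).
\]
Thus $|u|\le\Lambda$ and $u(\cdot,0)=u_0$. Since $\Phi$ is convex, $\int_Q\Phi(|u_t|)\le C$. By \eqref{lip}, $\theta=G[u]$ also satisfies $\theta_t\in L^\Phi(Q)$.

We shall use twice that
\begin{equation}\label{prod}
\int_Q\Phi(|h_n|)\le C,\quad |z_n|\le C,\quad z_n\to0\text{ in }L^1(Q)
\quad\Longrightarrow\quad\int_Q|h_nz_n|\to0 .
\end{equation}
This follows from $|h_nz_n|\le M|z_n|+C\Phi(|h_n|)/\log(1+M)$, valid for every $M>0$.

First, $\hat u^n-u$ vanishes at $t=0$, so \eqref{prod} gives
\[
\io\max_t|\hat u^n-u|^2\dd x\le2\int_Q\big(|\hat u^n_t|+|u_t|\big)|\hat u^n-u|\to0 .
\]
By \eqref{lip} and \eqref{close}, both $\bar\theta^n$ and $\hat\theta^n$ tend to $\theta$ in $L^1(Q)$. Hence $\hat\theta^n_t\rightharpoonup\theta_t$ in $L^1(Q)$.

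Second, test \eqref{appr} by $z_n=\bar u^n-u$. The inequality $(J(a)-J(b))\cdot(a-b)\ge2^{2-p}|a-b|^p$ gives
\[
2^{2-p}\kappa_*\int_Q|\nabla z_n|^p\le-\int_Q\hat\theta^n_tz_n-\int_0^TA(\bar\theta^n,u;z_n)\dd t .
\]
The first term on the right tends to zero by \eqref{prod}. So does the second, because $z_n\rightharpoonup0$ in $L^p(0,T;V)$ and $\kappa(x,\bar\theta^n)J(\nabla u)$ converges strongly in $L^{p'}(Q)$ by dominated convergence. Thus $\nabla\bar u^n\to\nabla u$ in $L^p(Q)$.

We can now integrate \eqref{appr} over any time interval and let $n\to\infty$. This gives \eqref{weak} at every common Lebesgue point $t$ of $\theta_t(\cdot,t)\in L^1(\Omega)$, of the flux in $L^{p'}(\Omega)$, and of $u(\cdot,t)\in V$.

\subsection{Comparison and uniqueness}

Uniqueness is the case $\mu=\lambda$ of the following principle, which does not use Hypothesis~\ref{hyp}\,(b).

\begin{lemma}\label{lcomp}
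Let $\kappa=\kappa(x)$, and let $u$ be a solution. Let $v\in L^\infty(Q)\cap L^p(0,T;V)$ with $v_t\in L^1(Q)$, and let $\mu\ge\lambda$ be an initial memory with $\mu(\cdot,0)=v(\cdot,0)$. If for a.e.\ $t$
\begin{equation}\label{super}
\io G_\mu[v]_t\,\phi\dd x+A(G_\mu[v],v;\phi)\ge0\quad\forall\phi\in X,\ \phi\ge0,
\end{equation}
then $u\le v$.
\end{lemma}

\begin{proof}
Let $H$ be the indicator function of $(0,\infty)$. Test the difference of \eqref{weak} and \eqref{super} by $\min\{1,(u-v)^+/\varepsilon\}$. The gradient and boundary terms are nonnegative, and $\varepsilon\to0$ yields
\begin{equation}\label{sign}
\io\big(G_\lambda[u]-G_\mu[v]\big)_t\,H(u-v)\dd x\le0 .
\end{equation}
Let $\xi^r$ and $\eta^r$ be the plays of $u$ and $v$, and abbreviate $\psi(x,r,\xi)$ to $\psi(\xi)$. By \eqref{play}, where $\psi(\xi^r)_t>0$ we have $\xi^r=u-r$, hence $\xi^r-\eta^r\le u-v$. Where $\psi(\xi^r)_t<0$ we have $\xi^r=u+r$, hence $\xi^r-\eta^r\ge u-v$. For $\psi(\eta^r)_t$ the two conclusions are interchanged. Since $\psi$ is strictly increasing, we obtain Hilpert's inequality
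\[
\big(\psi(\xi^r)-\psi(\eta^r)\big)_tH(u-v)\ge\big(\psi(\xi^r)-\psi(\eta^r)\big)_tH(\xi^r-\eta^r)
=\partial_t\big(\psi(\xi^r)-\psi(\eta^r)\big)^+ .
\]
By \eqref{sign}, the quantity $\io\int_0^\infty(\psi(\xi^r)-\psi(\eta^r))^+\dd r\dd x$ is nonincreasing in time, and it vanishes at $t=0$. Therefore $u-r\le\xi^r\le\eta^r\le v+r$ for a.e.\ $r>0$, and we let $r\to0$.
\end{proof}

\section{Bounded speed of propagation}\label{prop}

\subsection{A barrier with fixed support}

\begin{proposition}\label{pbar}
Under the assumptions of Theorem~\ref{t2}, let $s\in(0,T]$ be such that $\overline{B_{R(s)}}\subset\Omega$. Then $u(x,t)=0$ for $|x|\ge R(s)$ and $t\le s$.
\end{proposition}

\begin{proof}
Put $d=R(s)-R_0=C_ps^{1/p}$ and, for $0\le t\le s$,
\[
\zeta(x)=\min\Big\{1,\frac{(R(s)-|x|)^+}{d}\Big\},\qquad W=\Lambda\zeta^\sigma,\qquad v=\Big(1+\frac ts\Big)W .
\]
The function $v$ is Lipschitz and vanishes near $\partial\Omega$. Take $\mu(x,r)=(W(x)-r)^+$. Since $W=\Lambda$ on $B_{R_0}$ and $\lambda=0$ elsewhere, we have $\mu\ge|\lambda|$.

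As $v$ is nondecreasing in time, its plays are $(v-r)^+$ by \eqref{clip}. Thus $G_\mu[v]-\bar G$ is the integral of $\rho$ over the triangle $\{r,z>0,\ r+z<v\}$. This triangle has area $v^2/2$, and $v\le2\Lambda$. Hence
\begin{equation}\label{time}
G_\mu[v]_t\ge\rho_0(2\Lambda)\,vv_t\ge\frac{\rho_0(2\Lambda)}{s}\,W^2 .
\end{equation}

The exponent $\sigma$ satisfies $(\sigma-1)(p-1)=2\sigma+1$. On the annulus $R_0<|x|<R(s)$ we therefore have
\[
J(\nabla W)=-\Big(\frac{\sigma\Lambda}d\Big)^{p-1}\zeta^{2\sigma+1}\frac x{|x|},\qquad
\dive J(\nabla W)\le\frac{(2\sigma+1)\sigma^{p-1}\Lambda^{p-3}}{d^p}\,W^2,
\]
where we dropped the nonpositive term containing $(N-1)/|x|$. The field $J(\nabla W)$ vanishes outside the annulus and on its outer sphere. On the inner sphere it points out of the annulus. For $\phi\ge0$, Green's formula, the bound $1+t/s\le2$, and \eqref{const} now give
\[
\kappa\io J(\nabla v)\cdot\nabla\phi\dd x\ge-\frac{\rho_0(2\Lambda)}{s}\io W^2\phi\dd x .
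\]
Together with \eqref{time}, this is \eqref{super} on $(0,s)$. So $u\le v$ by Lemma~\ref{lcomp}. The function $-u$ solves the problem with $-\bar G$, memory $-\lambda$, and density $\rho(r,-z)$, so the same argument gives $-u\le v$. Finally, $v=0$ for $|x|\ge R(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

Let $D$ and $D'$ be bounded Lipschitz domains containing $\overline{B_R}$, where $R\ge R_0$. Suppose that a solution in $D\times(0,s)$ vanishes for $|x|\ge R$. Then $\theta_t$ and $\nabla u$ vanish there too. Multiply the test functions by a cutoff in $C_c^\infty(D\cap D')$ which equals $1$ near $\overline{B_R}$. This shows that $u$, continued by zero, solves the problem in $D'\times(0,s)$ for every $\omega$. For the same reason it solves the equation in $\R^N\times(0,s)$.

The same cutoff applies to Hypothesis~\ref{hyp}\,(c), because that identity forces $q_0=0$ outside $\overline{B_{R_0}}$. Part (b) persists as well, since $G$ acts in the same way at all points with $|x|\ge R_0$. Hence the data, continued by zero, satisfy Hypothesis~\ref{hyp} in every bounded Lipschitz domain containing $\overline{B_{R_0}}$, for every $\omega$.

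(i) By Proposition~\ref{pbar}, up to time $t_1$ the solution vanishes for $|x|\ge R(t_1)$, and $R(t_1)<R_1$. It is therefore a solution on $(0,t_1)$ for every $\omega$, and uniqueness gives the claim.

(ii) For $m\in\mathbb N$, let $u^m$ be the solution of the Dirichlet problem in $B_{R(m)+1}\times(0,m)$ given by Theorem~\ref{t1}. Proposition~\ref{pbar} with $s=t$ shows that $u^m(x,t)=0$ for $|x|\ge R(t)$. Continue $u^m$ by zero. By the cutoff argument and uniqueness, $u^{m+1}=u^m$ on $(0,m)$, and $u^m$ agrees on $(0,t_1)$ with the solution from (i) once $m\ge t_1$. The functions $u^m$ thus define the required solution on $\R^N\times(0,\infty)$. \qed

\subsection{A remark on the convexity hypothesis}

The proofs are complete. We add that allowing $g_+\ne g_-$ makes Hypothesis~\ref{hyp}\,(b) automatic whenever $\rho(x,r,\cdot)$ is Lipschitz on $(-\Lambda,\Lambda)$, uniformly in $x$ and in $r<\Lambda$. Both theorems therefore hold for all such densities. The argument uses an integrating factor, as in \cite[Proposition~1.3]{colli}.

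Since $\rho\ge\rho_0(\Lambda)$, we can choose $M>0$ such that $e^{Mz}\rho(x,r,z)$ is nondecreasing in $z\in(-\Lambda,\Lambda)$. Consider an ascending branch starting from a memory $\mu(r)$. By \eqref{clip}, $\mu$ is $1$-Lipschitz and vanishes for $r\ge\Lambda$. Hence $r(u)=\min\{r\ge0:r+\mu(r)\ge u\}$ does not exceed $\Lambda$, and it grows with $u\ge\mu(0)$ at a rate of at least $1/2$. In the variable $w=g_+(u)=-e^{-Mu}$, the branch has slope
\[
\frac1M\int_0^{r(u)}e^{Mu}\rho(x,r,u-r)\dd r .
\]
The integrand is nondecreasing in $u$ and is at least $e^{-M\Lambda}\rho_0(\Lambda)$. So the slope increases at a uniformly positive rate. Descending branches are treated symmetrically, with $g_-(u)=e^{Mu}$ for large $M$.

\end{document}
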